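\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\a{\alpha}
\def\eps{\varepsilon}
\def\OPT{\mathrm{OPT}}

\title{The Limits of GSP Pricing with General Click-Through-Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With separable click-through-rates, the generalized second price (GSP) auction has an efficient, envy-free equilibrium with VCG payments. Cavallo and Wilkens showed that one natural extension of GSP to general click-through-rates loses this guarantee, and asked whether a better extension keeps it. We give a negative answer for broad classes of auctions, even when the allocation rule is tailored to the click-through-rates. For two slots, we determine exactly when some monotone, non-bossy auction with GSP prices always has an envy-free equilibrium: essentially only under separability. For four or more slots, efficiency itself is lost. We exhibit markets, differing from separable ones in a single click-through-rate and by an arbitrarily small amount, in which no auction with prices within a given constant factor of GSP prices can guarantee a nearly efficient equilibrium, even an approximate coarse correlated one. This covers every allocation rule that satisfies a positive association axiom, including maximum-weight matching and slot-by-slot scoring, and every rule that ranks bids up to a given constant factor. As usual, bidders do not overbid. The same method characterizes GSP in the separable model. Finally, we observe that one additional number per bid restores the VCG equilibrium.
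\end{abstract}

\section{Introduction}

The generalized second price (GSP) auction collects one per-click bid from each advertiser, assigns the slots, and charges each winner the lowest bid with which she would have kept her slot. The classical case for it is due to Edelman, Ostrovsky and Schwarz \cite{eos} and Varian \cite{varian}: although GSP is not truthful, it has an equilibrium that is efficient, is envy-free, and raises the VCG revenue. Their analysis assumes \emph{separability}, meaning that each click probability is a slot effect times an advertiser effect.

Pages that mix ad formats violate this assumption. The pricing principle of GSP still makes sense on such pages, but there is no longer an obvious allocation rule to pair it with. Cavallo and Wilkens \cite{cw} studied the rule that sells the slots one at a time, and found that it cannot always realize the VCG result. They closed by asking whether some better generalization would preserve the classical guarantees, and which principles define GSP. There are many candidates. One can compute a maximum-weight matching, adjust quality scores slot by slot, or maximize a nonlinear score. Moreover, the rule need not allocate well with respect to the \emph{bids}. It only has to induce one good equilibrium.

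In this paper we treat the allocation rule as an unknown, and show that the difficulty lies in combining a single bid with GSP prices.

With two slots, no monotone and non-bossy rule supports envy-free equilibria in any market where the rule of \cite{cw} fails to (Theorem~\ref{thm:two}). A simple reserve price, computed from the rivals' bids, gets around this by being bossy (Proposition~\ref{prop:reserve}).

Our main result, Theorem~\ref{thm:main}, concerns four or more slots. Here we ask for much less than the classical guarantee. We drop every revenue requirement, accept approximate coarse correlated equilibria, and allow any prices between a constant fraction of the GSP price and the bid. Efficiency still cannot be guaranteed, by any rule in two broad classes that together include all the candidates just mentioned. The main step is to recover information about an unknown rule from the mere existence of its efficient equilibria. In the separable model, this step shows that GSP's ranking is forced (Theorem~\ref{thm:sep}). We end by showing that the obstruction disappears if a bid may contain two numbers (Theorem~\ref{thm:twopart}).

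\subsection{Related work}

The closest work is \cite{cw}, whose negative results concern the iterated second price auction. Its two-slot examples, in which the loser competes for the top slot, are the starting point for Theorem~\ref{thm:two}. Its use of bidders who are indifferent between two slots also reappears in Theorem~\ref{thm:main}. In a different model, with externalities between ads, Gomes, Immorlica and Markakis \cite{gim} show that ranking by scores cannot always support the VCG result. D\"utting, Fischer and Parkes \cite{dfp} study efficient equilibria when separable slot effects are misspecified.

Wilkens, Cavallo and Niazadeh \cite{wcn} show that monotone rules with GSP prices are the truthful auctions for value maximizers. We use their general notion of a GSP price, but keep the classical profit-maximizing bidders. Cavallo, Sviridenko and Wilkens \cite{csw} compute these prices for maximum-weight matching, and Colini-Baldeschi et al.\ \cite{clss} propose a different price for that allocation. Elzayn et al.\ \cite{ecls} bound the price of anarchy of the greedy and matching rules. Their lower bounds concern the worst equilibrium of a given auction, whereas ours concern the best equilibrium of every auction in a class.

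Non-bossiness is due to Satterthwaite and Sonnenschein \cite{ss}. Our coherence axiom is in the spirit of Roberts's positive association of differences \cite{roberts}, and is a discrete form of the $P$-function property \cite{mr}. The two-part bids of Section~\ref{sec:twopart} are the utility-target bids of Hoy, Jain and Wilkens \cite{hjw}, which go back to Bernheim and Whinston \cite{bw}. We only transfer them from first prices to GSP prices.

\section{Preliminaries}

There are $m$ slots and $n>m$ bidders. Bidder $i$ has value $v_i\ge0$ per click and public click-through-rates $\a_{i,1}>\dots>\a_{i,m}>0$. We place the losers in position $m+1$, with $\a_{i,m+1}=0$. The matrix $\a$ is \emph{separable} if $\a_{i,j}=\beta_i\mu_j$.

An allocation $\sigma$ gives each bidder a position $\sigma(i)$, with at most one bidder per slot. It is \emph{full} if no slot is empty. Its welfare is $\sum_i\a_{i,\sigma(i)}v_i$, and it is \emph{efficient} if this equals the maximum, $\OPT$. In passing from $\sigma$ to $\tau$, bidder $i$ is \emph{promoted} if $\tau(i)<\sigma(i)$ and \emph{demoted} if $\tau(i)>\sigma(i)$.

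An \emph{auction} maps bids $b\in\mathbb R_{\ge0}^n$ deterministically and measurably to an allocation $x(b)$ and per-click prices $\pi_i(b)\in[0,b_i]$. It may depend on $\a$ in any way. Bidder $i$'s utility is $u_i(b)=\a_{i,x_i(b)}(v_i-\pi_i(b))$.

\begin{definition}[GSP prices]
The \emph{threshold} of bidder $i$ is
\[t_i(b)=\inf\{y\ge0: x_i(y,b_{-i})\le x_i(b)\}.\]
An auction is \emph{GSP-priced} if $\pi_i=t_i$ for all $i$. For $\lambda\in(0,1]$, it is \emph{$\lambda$-priced} if $\pi_i\ge\lambda t_i$ for all $i$.
\end{definition}

The \emph{iterated second price auction} of \cite{cw} sells the slots from best to worst. Slot $j$ goes to the remaining bidder with the largest $\a_{i,j}b_i$, at a per-impression price equal to the second largest. With a fixed priority order for ties, it is GSP-priced.

\begin{definition}[Allocation rules]
An auction is
\begin{itemize}
\item \emph{monotone} if raising her bid never demotes a bidder;
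\item \emph{non-bossy} if a change of one bid that leaves that bidder's position unchanged leaves the whole allocation unchanged;
\item \emph{coherent} if, whenever a change of bids changes the allocation, some promoted bidder has strictly raised her bid or some demoted bidder has strictly lowered hers;
\item \emph{$C$-ranked}, for $C\ge1$, if for every $r\le m$, bidder $i$ receives one of the top $r$ slots whenever fewer than $r$ other bidders bid at least $b_i/C$.
\end{itemize}
\end{definition}

A coherent auction is monotone and non-bossy, as one sees by changing a single bid. Two large families of rules are coherent when ties are broken in a fixed order.

The first family maximizes $\psi(\sigma)+\sum_i\phi_i(\sigma(i),b_i)$ over a fixed set of allocations, where each $\phi_i(j,y)-\phi_i(j+1,y)$ is nondecreasing in $y$. It includes maximum-weight matching, affine maximizers and maximizers of monotone virtual values. The score of $\tau$ can gain on that of $\sigma$ only if a promoted bidder raises her bid or a demoted bidder lowers hers.

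The second family sells the slots from best to worst, each to the remaining bidder with the highest score. A score is any nondecreasing function of the bidder's own bid, and may depend on the bidder, the slot and the identities of the earlier winners. Coherence follows by looking at the first slot that changes hands.

Ranked auctions need not be non-bossy, or even monotone. They are unrestricted as long as they respect large gaps between bids.\footnote{Some condition on the allocation rule is needed to stop bids from serving as code words. Let $n\ge3$, and choose disjoint countable sets $Z_\sigma\subset(0,\infty)$ accumulating at $0$, one for each allocation. Give $i$ position $\sigma(i)$ if all \emph{other} bids lie in $Z_\sigma$, and nothing if there is no such $\sigma$. This rule is feasible and monotone, its thresholds are zero, and it makes every allocation an equilibrium for all positive values.}

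An \emph{equilibrium} is a pure Nash equilibrium with $b\le v$. This no-overbidding restriction is standard, and it is in force throughout. An outcome is \emph{envy-free} if each bidder's position maximizes $\a_{i,j}v_i-p_j$ over $j$, where $p_j$ is the per-impression payment for position $j$ (zero for empty slots and for $m+1$). The \emph{VCG result} is an efficient allocation with payments that leave each $i$ the utility $\OPT-\OPT_{-i}$, where $\OPT_{-i}$ is the maximum welfare without $i$. We use three standard facts \cite{leonard}: envy-free outcomes are efficient, envy-free prices support every efficient allocation, and the VCG result is envy-free.

\section{Two slots}\label{sec:two}

Let $m=2$. Write $\rho_i=\a_{i,1}/\a_{i,2}$ for bidder $i$'s \emph{click-ratio}, and let $d_i=\a_{i,1}-\a_{i,2}$. Separability says that all click-ratios are equal. Efficient equilibria are always attainable with two slots \cite{cw}, so the question here is about prices.

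\subsection{Envy-free equilibria require near-separability}

\begin{theorem}[No better non-bossy auction]\label{thm:two}
For two slots and any $\a$, the following are equivalent, where $v$ ranges over the value profiles with a unique efficient allocation.
\begin{enumerate}
\item[(i)] No bidder has a strictly larger click-ratio than two other bidders.
\item[(ii)] For every $v$, the iterated second price auction has an equilibrium with the VCG result.
\item[(iii)] Some monotone, non-bossy, GSP-priced auction has an envy-free equilibrium for every $v$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof sketch]
The new part is that (iii) implies (i). If (i) fails, there is a two-parameter family of values for which envy-freeness nearly determines the prices $(r,s)$ of the two slots. The price of slot 2 is a function of the bids of the top winner and the loser. Regard these two bids as the ends of an interval around $r$. Non-bossiness forces the intervals for a lower price $s$ to contain those for a higher one. By chaining these containments across scales, we force a single interval to be unbounded. The full proof is in the Appendix.
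\end{proof}

\subsection{A reserve price that restores the VCG result}

Non-bossiness cannot be dropped from Theorem~\ref{thm:two}.

\begin{definition}[Auction with a derived reserve]
Give slot 1 to the bidder $h$ with the largest $\a_{h,1}b_h$, and let $k\ne h$ have the largest $\a_{k,2}b_k$, breaking ties by fixed priority. Give slot 2 to $k$ if
\[\a_{k,2}b_k\ge\a_{\ell,1}b_\ell-d_hb_h\quad\text{for all }\ell\notin\{h,k\},\]
and otherwise leave it empty. Charge thresholds.
\end{definition}

This auction is monotone, and it is $C$-ranked when $C$ is the ratio of the largest to the smallest entry of $\a$. Under separability $d_\ell b_\ell\le d_hb_h$, so the reserve never binds and the auction is GSP.

\begin{proposition}\label{prop:reserve}
For any $\a$ and any values with a unique efficient allocation, the auction with a derived reserve has an equilibrium with the VCG result.
\end{proposition}

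\begin{proof}
Let bidders 1 and 2 hold slots 1 and 2 in the efficient allocation. Put $A=\max_{\ell\ge3}\a_{\ell,1}v_\ell$ and $B=\max_{\ell\ge3}\a_{\ell,2}v_\ell$. The VCG payments are
\[p_1=\max\{A,\;B+d_2v_2\},\qquad p_2=\max\{B,\;A-d_1v_1\}.\]
Uniqueness gives $p_1<\a_{1,1}v_1$ and $p_2<\a_{2,2}v_2$. Envy-freeness gives $d_2v_2\le p_1-p_2\le d_1v_1$.

Let $b_2=\min\{v_2,p_1/\a_{2,1}\}$, and let everyone else bid truthfully. Since $B+d_2v_2\le\a_{2,1}v_2$, we have $\max\{A,\a_{2,1}b_2\}=p_1$. So bidder 1 wins slot 1 and pays $p_1$. Also $p_1\ge p_2+d_2v_2>\rho_2p_2$, which gives $\a_{2,2}b_2>p_2$. So bidder 2 wins slot 2 and pays $p_2$.

By envy-freeness, it suffices to check that no deviation obtains a slot $j$ for less than $p_j$. A bidder who keeps her slot keeps her price. Taking slot 1 from bidder 1 costs $\a_{1,1}v_1\ge p_1$. A loser who takes slot 2 pays at least $\a_{2,2}b_2\ge p_2$, and so does bidder 1 if she drops to slot 2 behind a former loser. If she drops to slot 2 behind bidder 2, she pays $\max\{B,A-d_2b_2\}\ge p_2$.
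\end{proof}

\section{Three or more slots}\label{sec:more}

We now turn to efficiency. The following requirement is much weaker than the existence of an efficient equilibrium.

\begin{definition}[$\eps$-efficient auction]
An \emph{$\eps$-equilibrium} for $v$ is a distribution over bid profiles $b\le v$ such that
\[\mathbb E\,u_i(y,b_{-i})\le\mathbb E\,u_i(b)+\eps\,\OPT\quad\text{for all $i$ and all }y\in[0,v_i].\]
It is \emph{good} if its expected welfare is at least $(1-\eps)\OPT$. An auction is \emph{$\eps$-efficient} if it has a good $\eps$-equilibrium for every positive $v$ with a unique efficient allocation.
\end{definition}

These are approximate coarse correlated equilibria. They include mixed equilibria and the long-run play of no-regret learners. The next result therefore describes an actual loss of welfare, which persists whether or not pure equilibria exist.

\subsection{Absence of efficient equilibria}\label{sec:main}

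\begin{theorem}[Efficiency cannot be guaranteed]\label{thm:main}
Let $m\ge4$, $n\ge m+2$, $\lambda\in(0,1]$, $C\ge1$ and $\delta>0$. There are a matrix $\a$, obtained from a separable matrix by lowering one entry by less than $\delta$, and an $\eps>0$, such that no $\lambda$-priced auction that is coherent or $C$-ranked is $\eps$-efficient.
\end{theorem}

We may assume $\delta\le1/8$. Put
\[K=\max\{2C,\,600/\lambda\},\qquad R=12K^4/\lambda,\]
and take slot effects
\[\mu_1=1,\qquad \mu_2=1-\tfrac1R,\qquad \mu_3=\tfrac14+\delta,\qquad \mu_4=\tfrac14>\mu_5>\dots>\mu_{m+1}=0.\]
Let $\a_{i,j}=\mu_j$, with the single exception $\a_{4,3}=\frac14+\frac\delta R$. Table~\ref{tab} shows this market together with a value profile $v^*$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c|c}
bidder $i$ & $v_i^*$ & $\a_{i,1}$ & $\a_{i,2}$ & $\a_{i,3}$ & $\a_{i,4}$\\ \hline
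$1$ & $3R$ & $1$ & $1-1/R$ & $1/4+\delta$ & $1/4$\\
$2$ & $2R$ & $1$ & $1-1/R$ & $1/4+\delta$ & $1/4$\\
$3$ & $2$ & $1$ & $1-1/R$ & $1/4+\delta$ & $1/4$\\
$4$ & $R$ & $1$ & $1-1/R$ & $1/4+\delta/R$ & $1/4$\\
$5\le i\le m$ & $1+1/i$ & $1$ & $1-1/R$ & $1/4+\delta$ & $1/4$\\
$i>m$ & $1$ & $1$ & $1-1/R$ & $1/4+\delta$ & $1/4$
\end{tabular}
\caption{The market of Theorem~\ref{thm:main}. Only one entry violates separability.}\label{tab}
\end{table}

The idea is as follows. Bidder 4 has a large value but gains almost nothing from slot 3, so efficiency places her below bidder 3. To stay there she must bid little. She would like slot 2, so bidder 2 must bid a lot to keep her out. Slot 1 is then expensive while the nearly identical slot 2 is cheap, and bidder 1 moves down. The work lies in justifying these steps for an unknown allocation rule.

We first identify the efficient allocations. Let $w_1\ge w_2\ge\cdots$ be the values of the bidders other than 4. Given her position, it is optimal to fill the other slots in this order. Moving her from position $j+1$ to position $j$ then changes welfare by
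\begin{equation}\label{eq:move}
(\a_{4,j}-\a_{4,j+1})v_4-(\mu_j-\mu_{j+1})w_j .
\end{equation}
For $j\notin\{2,3\}$ this has the sign of $v_4-w_j$. For $j=3$ it has the sign of $v_4-Rw_3$. For $j=2$ it is negative whenever $w_2\ge2v_4>0$, since $\a_{4,2}-\a_{4,3}<3/4$ and $\mu_2-\mu_3\ge1/2$. Hence the unique efficient allocation $\sigma^*$ for $v^*$ gives slot $i$ to bidder $i$, for each $i\le m$.

Next we extract individual bid profiles from an $\eps$-equilibrium. Fix $\kappa>1$; in the proof of Theorem~\ref{thm:main} we always take $\kappa=2$.

\begin{definition}[Firm bids]
Let $v$ be positive, with unique efficient allocation $\sigma$. A profile $b\le v$ is \emph{firm} for $v$ if $x(b)=\sigma$ and every loser $\ell$ still loses at $(v_\ell/\kappa,b_{-\ell})$.
\end{definition}

\begin{lemma}\label{lem:firm}
In a good $\eps$-equilibrium for $v$, the bids are firm with probability at least $1-c\eps$. The constant $c$ depends only on $\a$, $\kappa$ and $v$, and is unchanged by scaling $v$.
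\end{lemma}

\begin{proof}
Choose $\gamma>0$ so that every allocation other than $\sigma$ has welfare at most $(1-\gamma)\OPT$. Then $\Pr[x(b)\ne\sigma]\le\eps/\gamma$, so a loser $\ell$ of $\sigma$ has expected utility at most $\eps\,\OPT/\gamma$. The bid $v_\ell/\kappa$ earns her at least $\a_{\ell,m}v_\ell(1-1/\kappa)$ when it wins, and zero otherwise. It therefore wins with probability at most
\[\frac{\eps(1+1/\gamma)\,\OPT}{\a_{\ell,m}v_\ell(1-1/\kappa)}.\]
A union bound completes the proof.
\end{proof}

Below, $o(1)$ denotes a quantity that tends to zero with $\eps$, for fixed $\a$, uniformly over auctions and equilibria. ``Sufficiently small $\eps$'' is uniform in the same sense.

\begin{lemma}\label{lem:key}
In the market of Table~\ref{tab}, suppose that an auction is $C$-ranked, or that it is coherent, $\lambda$-priced and $\eps$-efficient for sufficiently small $\eps$. Then every $b$ that is firm for $v^*$ satisfies the following.
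\begin{enumerate}
\item[(a)] $b_4\le K$.
\item[(b)] If $b_2\le R/(3K)$, bidder 4 obtains slot 1 or 2 by bidding $R/3$.
\item[(c)] If $b_2>R/(3K)$, then $t_1(b)\ge R/(3K^2)$.
\item[(d)] Bidder 1 obtains slot 1 or 2 by bidding $K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for ranked auctions]
All bidders other than 1, 2 and 4 bid at most $2$. If $b_4>2C$, bidder 4 would get one of the top three slots. This gives (a). In (b), only bidder 1 can bid as much as a $1/C$ fraction of the deviator's bid. In (d), by (a), only bidder 2 can. For (c), note that $R/(3K^2)\ge K$. If bidder 1 bids less than $R/(3K^2)$, then all bids other than $b_2$ are below $b_2/C$, so bidder 2 takes slot 1.
\end{proof}

The coherent case is proved in the Appendix. There we show that every full allocation is efficient for suitable values at every scale, and we locate bids that must produce it. Coherence turns each such bid profile into a constraint on the allocation rule everywhere else.

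\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an auction as in the statement is $\eps$-efficient, and take a good $\eps$-equilibrium for $v^*$. By Lemma~\ref{lem:firm}, the bids are firm with probability $1-o(1)$. Recall that a bid of at most one's value never gives negative utility.

Let $E$ be the event that $b$ is firm and $b_2\le R/(3K)$. Bidder 4's expected utility is at most $R/4+o(1)$. By Lemma~\ref{lem:key}(b), bidding $R/3$ gives her at least $\frac78\cdot\frac{2R}3\Pr[E]$. Hence $\Pr[E]\le3/7+o(1)$.

For small $\eps$, then, with probability at least $1/2$ the bids are firm and $b_2>R/(3K)$. By (c), bidder 1's expected utility is at most
\[3R-\frac12\cdot\frac{\lambda R}{3K^2}=3R-2K^2 .\]
By (d), bidding $K^2$ gives her at least
\[(1-1/R)(3R-K^2)-o(1)\ \ge\ 3R-K^2-3-o(1).\]
She gains at least $K^2-3-o(1)$, which exceeds $\eps\,\OPT$ for small $\eps$. This is a contradiction.
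\end{proof}

The conclusion holds, with a smaller $\eps$, on an open neighborhood of $\a$. Indeed, the proof uses finitely many value profiles up to scaling. A small change of $\a$ preserves their efficient allocations, and changes all utilities and welfares by a small fraction of $\OPT$.

For ranked auctions the proof uses only the price of slot 1. It therefore also applies to the iterated second price auction under any tie-breaking rule, even a bid-dependent one, since that auction is $2$-ranked in this market.

With three slots, the same construction rules out any ranked analogue of Proposition~\ref{prop:reserve}.

\begin{proposition}\label{prop:three}
Let $m=3$, $C\ge1$ and $R\ge2$. There are click-through-rates in $[1/4,1]$ and values such that, in every $C$-ranked GSP-priced auction, every $b\le v$ with an efficient outcome raises at most an $8C^2/R$ fraction of the VCG revenue.
\end{proposition}

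\begin{proof}
Give every bidder the rates $(1,\frac38,\frac14)$, except that $\a_{3,2}=\frac14+\frac1{8R}$. Let $v=(2R,2,R,1,\dots,1)$. As in (\ref{eq:move}), efficiency gives slot $i$ to bidder $i$. This outcome requires $b_3\le2C$, and then $t_1\le2C^2$. Revenue is thus at most $2C^2+2+2C\le6C^2$. Bidder 1's VCG payment is at least $3R/4$, because bidder 3 could take her slot.
\end{proof}

\subsection{What singles out GSP under separability}

The tools behind Lemma~\ref{lem:key} also identify a set of principles that define GSP.

\begin{theorem}[GSP's ranking is forced]\label{thm:sep}
Let $\a_{i,j}=\beta_i\mu_j$, with any $n>m\ge1$. Whatever its prices, a coherent $0$-efficient auction fills the slots in decreasing order of $\beta_ib_i$ whenever these scores are positive and distinct. If it is GSP-priced, it coincides with GSP on all such bids.
\end{theorem}

The proof is in the Appendix. GSP itself is coherent, and it is $0$-efficient by \cite{eos,varian}. So coherence, threshold prices and efficient equilibria characterize GSP under separability, up to ties and zero bids. By Theorem~\ref{thm:main}, changing one click-through-rate can make these three principles incompatible.

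\subsection{An auction with two-part bids}\label{sec:twopart}

Cavallo and Wilkens recover the VCG result by asking for a separate bid on every slot. With utility-target bids \cite{hjw}, two numbers are enough.

\begin{definition}[GSP with rebates]
Each bidder submits a per-click bid $b_i\ge0$ and a per-impression rebate $c_i\ge0$. Her \emph{offer} for slot $j$ is $\a_{i,j}b_i-c_i$. The auction maximizes the sum of the winners' offers, breaking ties first by $\sum_i\a_{i,\sigma(i)}b_i$ and then in a fixed order. A winner receives her rebate. Per click, she pays the infimum of the per-click bids that give her the same slot, with her rebate held fixed.
\end{definition}

With zero rebates and separable rates, this is GSP.

\begin{theorem}[Two numbers suffice]\label{thm:twopart}
For all $m$, $\a$ and $v$, GSP with rebates has an equilibrium with $b=v$ that realizes the VCG result.
\end{theorem}

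\begin{proof}
Let $p_j$ be the VCG prices and $P=\sum_jp_j$. Let each bidder submit $b_i=v_i$ and $c_i=\OPT-\OPT_{-i}$. By envy-freeness, no offer for slot $j$ exceeds $p_j$, and an efficient allocation collects offers totalling $P$. The tie-breaking rule therefore selects an efficient allocation.

Fix $i$. In their own efficient allocation, the other bidders' offers total at least
\[\OPT_{-i}-\sum_{k\ne i}c_k=\OPT-\sum_kc_k=P.\]
Without slot $j$, their offers total at most $P-p_j$. So every bid with which $i$ wins slot $j$ offers at least $p_j$ for it. Taking the infimum over per-click bids shows that her net payment for that slot is at least $p_j$. At the proposed bids her net payment is also at most her offer, so it equals her VCG payment. Envy-freeness now rules out a profitable deviation.
\end{proof}

\section{Conclusion}

The classical guarantees of GSP cannot be carried over to general click-through-rates by a better choice of coherent or ranked allocation rule. Within these classes, a designer who wants an efficient equilibrium must allow prices arbitrarily far below thresholds, as VCG does, or must enlarge the bid. The loss $\eps$ in Theorem~\ref{thm:main} is small, and we have not tried to optimize it. Several questions remain.
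\begin{itemize}
\item What fraction of the optimal welfare can a coherent GSP-priced auction guarantee in its best equilibrium?
\item For more than two slots, exactly which matrices admit such an auction with efficient equilibria?
\item Do randomized allocation rules change the picture?
\end{itemize}

\section*{Appendix}

\subsection*{Proofs for Section~\ref{sec:two}}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Clearly (ii) implies (iii).

\medskip\noindent\emph{(i) implies (ii).} This is essentially observed in \cite{cw}. Use the notation of Proposition~\ref{prop:reserve}. If $p_2>B$, the loser $\ell$ attaining $A$ has $d_\ell v_\ell>d_1v_1\ge d_2v_2$. Since $\a_{\ell,1}v_\ell\le\a_{1,1}v_1$ and $\a_{\ell,2}v_\ell\le\a_{2,2}v_2$, this gives $\rho_\ell>\rho_1$ and $\rho_\ell>\rho_2$, contrary to (i). So $p_2=B$, and the proof of Proposition~\ref{prop:reserve} goes through without the reserve.

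\medskip\noindent\emph{(iii) implies (i).} Take an auction as in (iii), and suppose that $\rho:=\max\{\rho_1,\rho_2\}<\rho_3$. Give all further bidders value zero, so that they bid zero. By rescaling each bidder's unit of clicks, we may assume $\a_{1,1}=\a_{2,2}=\a_{3,1}=1$. Let $\sigma$ give slots 1 and 2 to bidders 1 and 2. For an interval $[z,y]\subset[0,\infty)$, possibly a single point, define
\[F([z,y])=\inf\{c\ge0: x(y,c,z,0,\dots,0)=\sigma\},\qquad\inf\emptyset=\infty.\]
By monotonicity and non-bossiness, raising the top winner's bid or lowering a loser's bid preserves the allocation. So enlarging an interval cannot increase $F$.

Call $(r,s)$ \emph{admissible} if $s>0$ and $\rho<r/s<\rho_3$. For such a pair and sufficiently small $\eta>0$, consider the values
\[v_1=(r-s)/d_1,\qquad v_2=s+\eta,\qquad v_3=r.\]
At slot prices $(r,s)$, bidder 1 gets the same positive utility from both slots. Bidder 2 gets positive utility only from slot 2. Bidder 3 gets zero from slot 1 and negative utility from slot 2. Thus $\sigma$ is the unique efficient allocation.

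Any envy-free prices satisfy $p_1\ge r$, $p_2\le s+\eta$ and $p_1-p_2\le r-s$. Hence $p_1\in[r,r+\eta]$ and $p_2\in[s,s+\eta]$. Take an envy-free equilibrium $b$, so that $t_1=p_1$ and $t_2=p_2$. Write $J(r,s,\eta)=[b_3,b_1]$. Then
\begin{equation}\label{eq:J}
r\in J(r,s,\eta)\qquad\text{and}\qquad s\le F(J(r,s,\eta))\le s+\eta .
\end{equation}
The allocation remains $\sigma$ if bidder 1 alone changes her bid to any $y>r+\eta$. It also remains $\sigma$ if bidder 3 alone changes her bid to any $z<r$, since winning with that bid would be profitable. So $F([b_3,y])$ and $F([z,b_1])$ are at most $b_2\le s+\eta$. An interval with larger $F$ can contain neither of these intervals. Therefore
\begin{equation}\label{eq:contain}
z<r,\quad y>r+\eta,\quad F([z,y])>s+\eta\quad\Longrightarrow\quad[z,y]\subset\operatorname{int}J(r,s,\eta).
\end{equation}
Call an interval \emph{$s$-high} if its $F$-value exceeds $s$.

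\smallskip\noindent\emph{Claim 1. If $(r,s)$ is admissible and $r$ is interior to two $s$-high intervals, possibly equal, then both lie in the interior of one $s$-high interval.}
Apply (\ref{eq:J}) and (\ref{eq:contain}) to $J(r,s',\eta)$, with $s'$ slightly larger than $s$ and $\eta$ small.

\smallskip\noindent\emph{Claim 2. If $(r,s)$ is admissible, then $r$ is interior to an $s$-high interval.}
Choose $s<s'<s''$ with $(r,s'')$ admissible. By (\ref{eq:J}), $F([r,r])\ge s''$. For small $\eta<s''-s'$, the interval $J=J(r,s',\eta)$ contains $r$ and has $s<F(J)<s''$. It is therefore not a single point. So it has an interior point $r'$ near $r$ with $(r',s)$ admissible. Apply Claim 1 to $J$ at $r'$.

\smallskip\noindent\emph{Claim 3. Every compact subinterval of $(\rho s,\rho_3s)$ lies in the interior of an $s$-high interval.}
By Claim 2 and compactness, it is covered by the interiors of finitely many $s$-high intervals. Merge them one at a time using Claim 1.

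\smallskip
Now choose $\gamma>1$ and $a$ with $\rho<a/\gamma<a<\rho_3$. Put $s_k=\gamma^k$ and $r_k=a\gamma^k$. For each $k\ge1$, Claim 3 places $[r_{k-1},r_k]$ in the interior of an $s_k$-high interval.

Fix $N\ge1$. By downward induction on $k=N,\dots,1$, the interval $[r_{k-1},r_N]$ lies in the interior of an $s_k$-high interval. For the inductive step, note that an $s_{k+1}$-high interval is $s_k$-high, and apply Claim 1 at $(r_k,s_k)$. In particular, $[r_0,r_N]$ lies in the interior of an $s_1$-high interval.

Finally, fix a small $\eta<\min\{s_1-s_0,r_1-r_0\}$. By (\ref{eq:contain}), the bounded interval $J(r_0,s_0,\eta)$ contains $r_N$ for every $N$. Since $r_N\to\infty$, this is a contradiction.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:more}}

Throughout this part the auction is coherent. We repeatedly use a consequence of non-bossiness: in a firm profile, any one loser $\ell$ can change her bid to $v_\ell/\kappa$ without changing the allocation.

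\begin{lemma}[Winners cannot bid too little]\label{lem:pin}
Let $\sigma'$ arise from $\sigma$ by exchanging a winner $w$ and a loser $\ell$. Let $\sigma$ and $\sigma'$ be the unique efficient allocations for positive profiles $v$ and $v'$, where
\[v_\ell=s,\qquad v'_w=s/\kappa^2,\qquad v'_\ell\le s/\kappa.\]
If some profile is firm for $v'$, then every $b$ that is firm for $v$ has $b_w>s/\kappa^3$.
\end{lemma}

\begin{proof}
Let $b'$ be firm for $v'$. Change $b_\ell$ to $s/\kappa$ and $b'_w$ to $s/\kappa^3$. The two profiles still yield $\sigma$ and $\sigma'$. In passing from the first to the second, the only promoted bidder is $\ell$, and she has not raised her bid. So $w$, the only demoted bidder, has strictly lowered hers.
\end{proof}

The next lemma applies to two markets: the market of Table~\ref{tab}, and any market with $\a_{i,j}=\mu_j$ for all $i$ and $j$. In the first, call a full allocation \emph{regular} if bidder 4 is not in slot 3. In the second, call every full allocation regular.

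For regular $\sigma$ and $s>0$, define the \emph{test values} $v(\sigma,s)$ as follows. The holder of slot $j$ has value $s(1+(\kappa-1)/j)$, and every loser has value $s$. All these values lie in $[s,\kappa s]$. The unique efficient allocation is $\sigma$: this is clear for the rates $\mu_j$, and lowering an entry that $\sigma$ does not use cannot change it.

\begin{lemma}[Reordering]\label{lem:reorder}
Suppose that $v(\tau,s)$ has a firm profile for every regular $\tau$ and every $s>0$. Let $x(b)=\sigma$, and let $\tau\ne\sigma$ be a regular allocation in which at most one winner of $\sigma$ loses. Then there is no $L>0$ such that, in passing from $\sigma$ to $\tau$, every demoted bidder has $b_i\le L$ and every promoted bidder has $b_i\ge\kappa^4L$.
\end{lemma}

\begin{proof}
Suppose that $L$ exists. Put $s=\kappa^3L$, and let $b'$ be firm for $v(\tau,s)$. The allocation $\tau$ has a loser $\ell$ whose rates are $\mu$; in Table~\ref{tab} this holds because $n\ge m+2$. Exchanging $\ell$ with any winner gives a regular allocation $\tau'$. Lemma~\ref{lem:pin}, with $v'=v(\tau',s/\kappa^2)$, shows that every winner of $\tau$ bids more than $L$ in $b'$.

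If a winner of $\sigma$ loses in $\tau$, change her bid in $b'$ to $s/\kappa\ge L$. We still have $x(b')=\tau$. Now every demoted bidder bids at least $L$ in $b'$, and all bids in $b'$ are at most $\kappa s=\kappa^4L$. The pair $b,b'$ violates coherence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Rescale bids and values so that every $\beta_i=1$. By Lemma~\ref{lem:firm}, the hypothesis of Lemma~\ref{lem:reorder} holds for every $\kappa>1$. Let the bids be positive and distinct.

If $x(b)$ has empty slots, fill them with losers. This demotes nobody, so it contradicts Lemma~\ref{lem:reorder} for small $L$. Hence $x(b)$ is full. If $b_i>b_k$ but $i$ has a worse position than $k$, exchange them. This contradicts Lemma~\ref{lem:reorder} with $L=b_k$ and $\kappa^4=b_i/b_k$. So the auction ranks by bid. By monotonicity, each winner's threshold is the next highest bid.
\end{proof}

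\begin{proof}[Proof of Lemma~\ref{lem:key} for coherent auctions]
Here $\kappa=2$, so the ratio in Lemma~\ref{lem:reorder} is $16$.

We extend the test values to full allocations $\sigma$ with bidder 4 in slot 3. The holders of slots 1, 2 and 3 have values $7Rs$, $6Rs$ and $3Rs$. As before, the holder of slot $j\ge4$ has value $s(1+1/j)$, and the losers have value $s$. By (\ref{eq:move}), $\sigma$ is again uniquely efficient for $v(\sigma,s)$.

Up to scaling there are finitely many test profiles. So Lemma~\ref{lem:firm} shows that, in a good $\eps$-equilibrium for any of them, the bids are firm with probability $1-o(1)$. In particular, for small $\eps$ all of them have firm profiles, and Lemma~\ref{lem:reorder} applies. Taking $s$ small also shows that
\begin{equation}\label{eq:small}
\text{every full allocation is chosen at arbitrarily small bids.}
\end{equation}

\medskip\noindent\emph{Deviations leave no slot empty.} If at least $m$ bids are positive, the allocation is full. Otherwise we could fill its empty slots with losers whose bids are positive. By (\ref{eq:small}), the resulting allocation is chosen at a profile in which all of them bid less, which violates coherence.

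Also, every winner $w$ in a firm profile has a positive bid. To see this, let a loser $\ell$ bid $v_\ell/2$, and apply (\ref{eq:small}) to the allocation with $w$ and $\ell$ exchanged. Then $\ell$ is promoted with a lower bid, so $w$ must have strictly lowered hers.

Consequently, if one winner in a firm profile changes to any positive bid, the allocation is still full. We use this below without further comment.

\medskip\noindent\emph{Part (a).} Let $\tau$ be $\sigma^*$ with bidders 3 and 4 exchanged, and take a good $\eps$-equilibrium for $v=v(\tau,16)$. Here $v_4=48R$, and all bidders other than 1, 2 and 4 have values at most $32$. Every firm profile $b'$ for $v$ has $b'_3>2$. This follows from Lemma~\ref{lem:pin} with $v'=v(\tau',4)$, where $\tau'$ exchanges bidder 3 with a loser of $\tau$.

From any firm $b'$, bidder 4 obtains one of the top four slots by bidding $512$. Otherwise one of slots 1, 2 and 4 would be held by a bidder other than 1, 2 and 4, whose bid is at most $32$. Exchanging that bidder with bidder 4 would give a regular allocation, contradicting Lemma~\ref{lem:reorder} with $L=32$.

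Bidder 4's equilibrium condition therefore gives
\[\frac{v_4-512}{4}-o(1)\ \le\ \a_{4,3}v_4-\frac14\,\mathbb E\big[\pi_4(b')\mathbf 1_{b'\text{ firm}}\big]+o(1).\]
Since $\a_{4,3}v_4=v_4/4+48\delta\le v_4/4+6$, the expectation is at most $536+o(1)$. For small $\eps$, some firm $b'$ thus has $\pi_4(b')<600$, and hence $t_4(b')<600/\lambda\le K$.

Replace $b'_4$ by $\min\{b'_4,K\}$. By monotonicity bidder 4 keeps slot 3, so the allocation is still $\tau$. Now let $b$ be firm for $v^*$. In passing from $b$ to $b'$, the only demoted bidder is 3, and $b_3\le2<b'_3$. So bidder 4, the only promoted bidder, has raised her bid. That is, $b_4<b'_4\le K$.

\medskip\noindent\emph{Part (b).} Put $L=R/(3K)\ge2$. After the deviation, bidder 4 bids $KL\ge16L$, and everyone else except bidder 1 bids at most $L$. If bidder 4 is not in the top two slots, one of these is held by a bidder who bids at most $L$. Exchanging her with bidder 4 gives a regular allocation and contradicts Lemma~\ref{lem:reorder}.

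\medskip\noindent\emph{Part (c).} Suppose that bidder 1 keeps slot 1 with a bid below $b_2/16$. The allocation is then still $\sigma^*$. Exchanging bidders 1 and 2 contradicts Lemma~\ref{lem:reorder} with $L=b_2/16$. Hence $t_1(b)\ge b_2/16\ge R/(3K^2)$.

\medskip\noindent\emph{Part (d).} Let $\sigma=x(K^2,b_{-1})$, and suppose that bidder 1 is not in the top two slots. One of these slots is held by a bidder $w\notin\{1,2\}$. By (a), all bidders other than 1 and 2 bid at most $K$, while bidder 1 bids $K^2\ge16K$. There are three cases.

\smallskip\noindent\emph{Case 1: bidder 4 holds slot 3.} Move bidder 1 to $w$'s slot, $w$ to slot 3, and bidder 4 to bidder 1's position. The result is regular. It promotes only bidder 1 and demotes only $w$ and bidder 4, and at most one winner becomes a loser. This contradicts Lemma~\ref{lem:reorder} with $L=K$.

\smallskip\noindent\emph{Case 2: $w=4$ and bidder 1 holds slot 3.} Let $\tau$ be $\sigma$ with bidders 1 and 4 exchanged, and take a good $\eps$-equilibrium for $v(\tau,K/R)$. All values are at most $7K$, and bidder 4's value is $3K$. Her expected utility is at most $\frac38\cdot3K+o(1)$. Reaching one of the top two slots with the bid $K$ would give her at least $\frac78\cdot2K$, which is larger by $\frac58K-o(1)$. So for small $\eps$ there is a firm profile $b'$ at which the bid $K$ does not reach those slots.

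Replace $b'_4$ by $\max\{b'_4,K\}$. By monotonicity bidder 4 stays in slot 3, so the allocation is still $\tau$. In passing from $(K^2,b_{-1})$ to $b'$, the only promoted bidder is 1, whose bid falls from $K^2$ to at most $7K$. The only demoted bidder is 4, whose bid goes from at most $K$ to at least $K$. This violates coherence.

\smallskip\noindent\emph{Case 3: neither of the above holds.} Then exchanging bidder 1 and $w$ gives a regular allocation, which contradicts Lemma~\ref{lem:reorder} with $L=K$.
\end{proof}

\end{document}
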